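\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{algorithm}
\usepackage{algorithmic}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\SC}{\textsc{Sparsest Cut}}

\title{Sparsest Cut Rounding without Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deshpande and Venkat \cite{DV14} round the semidefinite program with $\ell_2^2$ triangle inequalities to an $r/\delta^2$ approximation for non-uniform \SC, whenever the generalized eigenvalues of the cost and demand graphs satisfy $\lambda_{r+1}\ge\Phi^*/(1-\delta)$. Their proof, like the shorter one of Deshpande, Harsha and Venkat \cite{DHV16}, analyzes an embedding through the singular values of the solution, and then appeals to a trace inequality of Guruswami and Sinop \cite{GS13}. We give a direct proof that needs none of these. In a suitable orthonormal basis, all but $r$ coordinates of the solution are controlled by the definition of $\lambda_{r+1}$, and each remaining coordinate is controlled by the output cut. Adding up the coordinates proves the theorem for the original algorithm, with the better ratio $r/\delta$ of \cite{DHV16}.
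\end{abstract}

\section{Introduction}
Cutting a graph along a bottleneck is a basic step in clustering and in divide-and-conquer algorithms. Since finding the best such cut is NP-hard, one would like to know on which instances a simple relaxation comes close to it, and why.

An instance of (non-uniform) \SC\ consists of a \emph{cost} graph $C$ and a \emph{demand} graph $D$ on the vertex set $[n]$, with weights $c_{ij},d_{ij}\ge0$ for $i<j$. We assume that some demand is positive. The goal is a set $S\subseteq[n]$ of least sparsity
\[
\Phi(S)=\frac{\sum_{i<j}c_{ij}\abs{\indic_S(i)-\indic_S(j)}}{\sum_{i<j}d_{ij}\abs{\indic_S(i)-\indic_S(j)}},
\]
where $\indic_S$ is the indicator of $S$, and $\Phi(S)=\infty$ if the denominator vanishes. We write $\Phi^*$ for the least sparsity.

Let $\lambda_1\le\lambda_2\le\dotsb$ be the generalized eigenvalues of the two graphs (see Section~\ref{sec:prelim}). The problem is easier when only a few of them lie below $\Phi^*$. Deshpande and Venkat \cite{DV14} showed that if $\lambda_{r+1}>\Phi^*$, then sweeping the solution of the standard semidefinite program (SDP) along the lines through pairs of its points gives the approximation ratio
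\[
r\left(1-\frac{\Phi^*}{\lambda_{r+1}}\right)^{-2}.
\]
This paper gives a short, self-contained proof of their theorem. Its only tools are threshold rounding, the Cauchy--Schwarz inequality and Pythagoras' theorem.

\subsection{Our Results}
In Section~\ref{sec:cut} we prove the following statement about Algorithm~\ref{alg}, the rounding algorithm of \cite{DV14}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $T$ be the output of Algorithm~\ref{alg} on an optimal solution of the SDP with $\ell_2^2$ triangle inequalities. For every $r\in[n]$ with $\lambda_{r+1}>\Phi^*$,
\[
\Phi(T)\;\le\; r\left(1-\frac{\Phi^*}{\lambda_{r+1}}\right)^{-1}\Phi^*\;\le\; r\left(1-\frac{\Phi^*}{\lambda_{r+1}}\right)^{-2}\Phi^*.
\]
The total running time is $\mathrm{poly}(n)$.
\end{theorem}

The algorithm does not depend on $r$, so we may minimize over $r$, and the outer inequality is then the main theorem of \cite{DV14}. The restriction on $r$ is theirs too: it is stated in their introduction and is implicit in their minimum. Substituting the spectral condition gives the usual form of the guarantee.

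\begin{coro}
If $0<\delta<1$ and $\lambda_{r+1}\ge\Phi^*/(1-\delta)$, then $\Phi(T)\le(r/\delta)\,\Phi^*$.
\end{coro}

The proof adds up the demand of the SDP solution one coordinate at a time. If the total demand is $1$ and the total cost is $\phi$, the result is
\[
1\;\le\;\underbrace{r\cdot\frac{\phi}{\Phi(T)}}_{\text{at most $r$ coordinates}}+\underbrace{\frac{\phi}{\lambda_{r+1}}}_{\text{all the others}}.
\]
The second term comes straight from the definition of $\lambda_{r+1}$. The first comes from the following fact about arbitrary vectors, which we apply to the differences of the SDP vectors.

\begin{prop}\label{prop:direction}
Let $(v_e)$ be a finite family of vectors in $\R^m$ with weights $d_e\ge0$. Every unit vector $u\in\R^m$ satisfies
\[
\sum_e d_e\inner{v_e}{u}^2\;\le\;\max_f\sum_e d_e\abs{\inner{v_e}{v_f}}.
\]
\end{prop}

\section{Previous and Related Work}
Linear programming approximates \SC\ within $O(\log n)$, as shown by Leighton and Rao \cite{LR99} for uniform demands and by Linial, London and Rabinovich \cite{LLR95} and Aumann and Rabani \cite{AR98} in general. Using the SDP with triangle inequalities, Arora, Rao and Vazirani \cite{ARV09} reached $O(\sqrt{\log n})$ for uniform demands. For general demands, Arora, Lee and Naor \cite{ALN08} came within a $\log\log n$ factor of this bound, and Chang, Naor and Ren \cite{CNR24} removed that factor.

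Guarantees in terms of generalized eigenvalues began with Guruswami and Sinop \cite{GS13}. Under the condition $\lambda_r\ge\Phi^*/(1-\delta)$, they use the Lasserre hierarchy to obtain the ratio $(1+\epsilon)/\delta$ in time $2^{r/(\delta\epsilon)}\mathrm{poly}(n)$. Deshpande and Venkat \cite{DV14} traded a weaker ratio for polynomial time. The work closest to ours is the following improvement of their result, which also has the simplest earlier proof that we know.

\begin{theorem}[Deshpande--Harsha--Venkat \cite{DHV16}]
Instances with $\lambda_r\ge\Phi(SDP)/(1-\delta)$, where $\Phi(SDP)$ is the optimum of the SDP, admit a polynomial-time $r/\delta$ approximation.
\end{theorem}

Their rounding sweeps along a top singular vector of the solution. For uniform demands, Rabani and Venkat \cite{RV17} later improved the dependence on $r$ to $O(\sqrt r)$, by a different rounding and a considerably longer chaining argument.

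Our contribution is thus the proof and not the ratio, and several of its ingredients are borrowed. The algorithm and inequality~\eqref{eq:triangle} below are from \cite{DV14}, and the integration over thresholds is standard \cite{LLR95}. The idea that it suffices to bound the heaviest single direction is from \cite{DHV16}. Proposition~\ref{prop:direction} is a form of the classical Schur test \cite{Schur11}; its unweighted case is also implicit in \cite{DHV16}, where it arises from a computation with singular vectors. Our choice of basis is a dimension count of the Courant--Fischer kind. It takes the place of the spectral bound of \cite{GS13}, on which both \cite{DV14} and \cite{DHV16} rely.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and Laplacians}
The letters $e,f$ range over pairs $(i,j)$ with $1\le i<j\le n$. The Laplacians $L_C,L_D$ are the symmetric matrices with quadratic forms
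\[
w^TL_Cw=\sum_{i<j}c_{ij}(w_i-w_j)^2,\qquad w^TL_Dw=\sum_{i<j}d_{ij}(w_i-w_j)^2\qquad(w\in\R^n).
\]

\paragraph*{Generalized Eigenvalues}
As in \cite{GS13,DV14}, for $r<\operatorname{rank}(L_D)$ we define
\[
\lambda_{r+1}=\max_{\dim Z\le r}\;\min_{w\perp Z,\;L_Dw\ne0}\;\frac{w^TL_Cw}{w^TL_Dw},
\]
where $Z$ ranges over subspaces of $\R^n$. For larger $r$ we set $\lambda_{r+1}=\infty$. So whenever $\lambda_{r+1}>0$, there is a subspace $Z$ of dimension at most $r$ such that
\begin{equation}\label{eq:Z}
w^TL_Dw\le\frac{w^TL_Cw}{\lambda_{r+1}}\qquad\text{for all }w\perp Z.
\end{equation}
(If $\lambda_{r+1}=\infty$, take $Z$ to be the range of $L_D$.) We use nothing else about the spectrum.

\paragraph*{\SC\ SDP}
The variables are vectors $x_1,\dots,x_n\in\R^m$, and for $e=(i,j)$ we write $v_e=x_i-x_j$. The program is
\begin{align*}
\text{minimize}\quad&\phi=\sum_e c_e\norm{v_e}^2\\
\text{subject to}\quad&\sum_e d_e\norm{v_e}^2=1,\\
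&\norm{x_i-x_k}^2\le\norm{x_i-x_j}^2+\norm{x_j-x_k}^2\qquad\text{for all }i,j,k\in[n].
\end{align*}
The first constraint only fixes the scale, which does not affect the rounding. A multiple of the indicator of an optimal cut is feasible with value $\Phi^*$, so the optimum satisfies $\Phi(SDP)\le\Phi^*$. As usual, we ignore numerical precision in solving the SDP; our analysis applies to any feasible solution in terms of its own value $\phi$.

\section{Arbitrary directions vs.\ difference vectors}\label{sec:directions}
To see what can be dropped, recall that the proofs in \cite{DV14} and \cite{DHV16} both have three stages. Let $M$ be the matrix with columns $\sqrt{d_e}\,v_e$.
\begin{enumerate}
\item Build an embedding of the solution, and show that it does not expand the distances $\norm{v_e}^2$. In \cite{DV14} it has one weighted coordinate for each pair. In \cite{DHV16} it is made from the top singular vectors of $M$.
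\item Bound the demand of the embedding from below in terms of the singular values of $M$.
\item Bound the tail of these singular values using $\lambda_{r+1}$. This is quoted from \cite[Theorem 3.3]{GS13}, where it is derived from von Neumann's trace inequality.
\end{enumerate}
The singular values serve only to connect the rounding with $\lambda_{r+1}$. They become unnecessary once we can bound the demand along an \emph{arbitrary} direction, because we may then choose whichever basis suits~\eqref{eq:Z}. The algorithm looks only along the difference vectors $v_f$, but Proposition~\ref{prop:direction} says that these control all directions.

\begin{proof}[Proof of Proposition~\ref{prop:direction}]
Put $a_e=\inner{v_e}{u}$, and let $s=\sum_e d_ea_e^2=\inner{u}{\sum_e d_ea_ev_e}$ be the quantity to be bounded. Then
\begin{align*}
s^2&\le\Big\|\sum_e d_ea_ev_e\Big\|^2=\sum_{e,f}d_ed_f\,a_ea_f\inner{v_e}{v_f}&&\text{by Cauchy--Schwarz}\\
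&\le\sum_{e,f}d_ed_f\,a_f^2\abs{\inner{v_e}{v_f}}&&\text{by $\abs{a_ea_f}\le\tfrac12(a_e^2+a_f^2)$ and symmetry}\\
&\le s\cdot\max_f\sum_e d_e\abs{\inner{v_e}{v_f}}.
\end{align*}
Divide by $s$; if $s=0$ the claim is trivial.
\end{proof}

\section{Non-uniform sparsest cut}\label{sec:cut}
We now analyze Algorithm~\ref{alg} and prove Theorem~\ref{thm:main}.

\begin{algorithm}[ht]
\caption{The rounding of Deshpande and Venkat \cite{DV14}}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $C$, $D$ and a feasible SDP solution $x_1,\dots,x_n$
\FORALL{$k,l\in[n]$ with $x_k\ne x_l$}
\STATE Compute $p_i=\inner{x_i-x_l}{x_k-x_l}/\norm{x_k-x_l}^2$ for every $i\in[n]$.
\STATE Record the sets $\{i: p_i\le p_t\}$, $t\in[n]$, as candidates.
\ENDFOR
\RETURN a candidate $T$ of least sparsity
\end{algorithmic}
\end{algorithm}

Some pair has $d_{kl}>0$ and $x_k\ne x_l$. For this pair $p_l=0$ and $p_k=1$, so a candidate separates $k$ from $l$, and hence $\Phi(T)$ is finite. The next proposition is the only place where we use the algorithm or the triangle inequalities.

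\begin{prop}\label{prop:sweep}
If the SDP solution has value $\phi$, then every pair $f$ satisfies
\[
\Phi(T)\sum_e d_e\abs{\inner{v_e}{v_f}}\;\le\;\sum_e c_e\abs{\inner{v_e}{v_f}}\;\le\;\phi.
\]
\end{prop}

\begin{proof}
Let $f=(k,l)$; we may assume $v_f\neq0$. For every real $\tau$, the set $S_\tau=\{i:\inner{x_i}{v_f}\le\tau\}$ is empty or a candidate. So $\Phi(T)$ times the demand cut by $S_\tau$ is at most the cost cut by $S_\tau$. A pair $e$ is cut for $\tau$ in an interval of length $\abs{\inner{v_e}{v_f}}$, so integrating over $\tau$ gives the first inequality.

For the second, let $e=(i,j)$ and expand the squares to see that
\[
2\inner{v_e}{v_f}=\left(\norm{x_i-x_l}^2-\norm{x_j-x_l}^2\right)-\left(\norm{x_i-x_k}^2-\norm{x_j-x_k}^2\right).
\]
By the triangle inequalities, each bracket is at most $\norm{v_e}^2$ in absolute value. Therefore
\begin{equation}\label{eq:triangle}
\abs{\inner{v_e}{v_f}}\le\norm{v_e}^2,
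\end{equation}
and we sum this with the weights $c_e$.
\end{proof}

It remains to choose the coordinates.

\begin{theorem}[Theorem~\ref{thm:main} for any feasible solution]\label{thm:feasible}
If the SDP solution has value $\phi<\lambda_{r+1}$, then
\[
\Phi(T)\le r\left(1-\frac{\phi}{\lambda_{r+1}}\right)^{-1}\phi.
\]
\end{theorem}

\begin{proof}
We may assume $\Phi(T)>0$. Take $Z$ as in~\eqref{eq:Z}, and let $U=\{\sum_i z_ix_i: z\in Z\}$, a subspace of $\R^m$ of dimension at most $r$. Choose an orthonormal basis of $\R^m$ made of a basis of $U$ and a basis of $U^\perp$.

If a basis vector $u$ lies in $U$, then Propositions~\ref{prop:direction} and~\ref{prop:sweep} give
\[
\sum_e d_e\inner{v_e}{u}^2\le\frac{\phi}{\Phi(T)}.
\]
If it lies in $U^\perp$, then $w=(\inner{x_i}{u})_{i\in[n]}$ is orthogonal to $Z$, since $\inner{z}{w}=\inner{\sum_i z_ix_i}{u}=0$ for $z\in Z$. So~\eqref{eq:Z} gives
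\[
\sum_e d_e\inner{v_e}{u}^2\le\frac{1}{\lambda_{r+1}}\sum_e c_e\inner{v_e}{u}^2.
\]
Add these bounds over the basis. By Pythagoras' theorem, $\sum_u\inner{v_e}{u}^2=\norm{v_e}^2$, and so
\[
1=\sum_e d_e\norm{v_e}^2\;\le\; r\cdot\frac{\phi}{\Phi(T)}+\frac{1}{\lambda_{r+1}}\sum_e c_e\norm{v_e}^2=\frac{r\phi}{\Phi(T)}+\frac{\phi}{\lambda_{r+1}}.
\]
This rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An optimal solution has $\phi\le\Phi^*<\lambda_{r+1}$, and the bound in Theorem~\ref{thm:feasible} increases with $\phi$. This gives the first inequality. The second holds because $0<1-\Phi^*/\lambda_{r+1}\le1$. Finally, the SDP has $O(n^3)$ linear constraints on an $n\times n$ Gram matrix, and the algorithm compares at most $n^3$ candidates.
\end{proof}

\section{Conclusion}
The guarantee of Deshpande and Venkat follows from adding up the demand of the SDP solution in a well-chosen basis, with no embedding to construct and no matrix to diagonalize. The factor $r$ enters at a single point, where each of the exceptional coordinates is charged separately to the whole cost of the solution. Is this loss necessary for Algorithm~\ref{alg}, or does that algorithm already achieve the $O(\sqrt r)$ dependence that \cite{RV17} obtain for uniform demands by other means?

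\end{document}
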